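\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\newcommand{\frm}{\mathfrak m}
\newcommand{\dfrm}{\,\mathrm d\mathfrak m}

\begin{document}
\title{A short proof of the decomposition theorem\\ for sets of finite perimeter
\let\thefootnote\relax\footnotetext{{\it Keywords\,}: indecomposable set, perimeter,
submodularity, metric measure space, Poincar\'e inequality}}
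\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By work of Bonicatto--Pasqualetto--Rajala \cite{BPR} and Lahti \cite{L}, every set of finite
perimeter in a PI space splits uniquely into indecomposable sets. We give a short, self-contained
proof. It uses only the submodularity and lower semicontinuity of the total perimeter, and the
Poincar\'e inequality on finitely many balls at a time.
\end{abstract}

\section{Introduction}

Indecomposability plays the role of connectedness for sets of finite perimeter: a set has this
property if every way of cutting it into two parts of positive measure creates additional
perimeter. In Euclidean spaces, the decomposition of a set into indecomposable components goes back
to Federer \cite[4.2.25]{Fed} and was studied systematically by
Ambrosio--Caselles--Masnou--Morel \cite{ACMM}.

Bonicatto--Pasqualetto--Rajala \cite{BPR} extended the decomposition to PI spaces, that is,
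complete doubling metric measure spaces with a $(1,1)$-Poincar\'e inequality, under an extra
hypothesis called isotropicity. They gave two proofs. One is variational and follows \cite{ACMM};
the other follows Kirchheim \cite{K} and rests on Lyapunov's convexity theorem.
Lahti \cite{L} dispensed with isotropicity. He obtained two additivity properties of the perimeter
through an analysis of almost optimal approximating sequences, and inserted them into the
variational proof of \cite{BPR}, which decomposes the set inside a ball and then lets the ball grow.
More recently, Bonicatto--Lahti--Pasqualetto \cite{BLP} gave a proof based on the $1$-fine topology,
for PI spaces with the two-sidedness property, which is stronger than isotropicity.

We give a new proof of the general result, \cite[Theorem 1.1]{L}. Here $P(E)=P(E,X)$ denotes the
perimeter of $E$; the definitions are in Sections \ref{sec:notation} and \ref{sec:decomposition}.

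\begin{theorem}\label{thm:main}
Suppose that $(X,d,\frm)$ is a PI space and that $E\subset X$ has finite perimeter.
Then $E$ has a finite or countable partition $\{E_i\}_{i\in I}$ into indecomposable sets of positive
measure such that
\[
P(E)=\sum_{i\in I}P(E_i).
\]
This partition is unique up to $\frm$-negligible sets. Furthermore, every indecomposable set
$F\subset E$ satisfies $\frm(F\setminus E_i)=0$ for some $i\in I$, and this $i$ is unique if
$\frm(F)>0$.
\end{theorem}

When $\frm(E)=0$, the partition is understood to be empty and there is nothing to prove.

Section \ref{sec:tools} contains the two tools of the proof. The first says that a cut which creates
no perimeter in $E$ creates none in any subset of $E$. This is the main point of \cite{L}, and we
obtain it by adding two instances of the submodularity inequality. The second says that the volume
of a small set is small compared with its perimeter.

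In Section \ref{sec:decomposition} we remove from $E$ as many indecomposable pieces as possible.
What remains can be cut into arbitrarily small pieces without creating perimeter, and so it is
negligible. The argument works in the whole space at once. It involves no variational problem, no
compactness or convexity theorem, and no Sobolev-type isoperimetric inequality. We do not use the
measure-theoretic boundary, nor even the fact that the perimeter of a set is a measure.

Several of the ideas have earlier sources. Viewing the components as atoms among the subsets that
split the perimeter additively is the approach of \cite{K} and of the second proof in \cite{BPR}.
All the proofs in \cite{ACMM,BPR} control small pieces by an isoperimetric inequality, and
Goldman--Merlet \cite{GM} turned this mechanism into an abstract decomposition principle that avoids
compactness. The computation in Proposition \ref{prop:subsets} is of a standard kind for submodular
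functions on finite sets; see \cite{C} for their decomposition theory. The covering in
Proposition \ref{prop:small} is the usual one from proofs of Rellich-type theorems, see e.g.\
\cite{HaK}. The exhaustion and halving in Section \ref{sec:decomposition} are the classical way to
cut a nonatomic measure space into small parts. Our contribution is to show that these elementary
steps suffice for Theorem \ref{thm:main}.

\section{Notation and definitions}\label{sec:notation}

Our setting and our definition of perimeter are those of \cite{L}.
Let $(X,d)$ be a metric space and $\frm$ a Borel regular outer measure on $X$ that is positive and
finite on balls. For an open ball $B=B(x,r)$ we write $tB:=B(x,tr)$, and $u_B$ is the mean value of
a function $u$ over $B$. The measure is \emph{doubling} if there is a constant $C_d$ with
$\frm(2B)\le C_d\frm(B)$ for all balls $B$.

A Borel function $g\ge 0$ is an \emph{upper gradient} of $u$ if
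$|u(x)-u(y)|\le\int_\gamma g\,ds$ whenever $\gamma$ is a nonconstant rectifiable curve from $x$ to
$y$. If $g$ is measurable and this holds outside a curve family of zero $1$-modulus, then $g$ is a
\emph{$1$-weak upper gradient}. We need the following standard facts. Every $u\in\liploc(X)$ has an
a.e.\ minimal $1$-weak upper gradient $g_u$ \cite[Theorem 2.25]{BB}. There are upper gradients $g_k$
of $u$ with $\|g_k-g_u\|_{L^1(X)}\to 0$ \cite[Lemma 1.46]{BB}. Finally, for $u,v\in\liploc(X)$ we
have $g_u=g_v$ a.e.\ in $\{u=v\}$ \cite[Corollary 2.21]{BB}, and consequently
\begin{equation}\label{eq:minmax}
g_{\min\{u,v\}}+g_{\max\{u,v\}}=g_u+g_v\quad\text{a.e.}
\end{equation}

The \emph{$(1,1)$-Poincar\'e inequality} requires constants $C_P>0$ and $\lambda\ge1$ such that
\[
\frac1{\frm(B)}\int_B|u-u_B|\dfrm\le \frac{C_P\,r}{\frm(\lambda B)}\int_{\lambda B}g\dfrm
\]
whenever $B$ is a ball of radius $r$ and $g$ is an upper gradient of $u\in L^1_{\loc}(X)$.
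Applied to the functions $g_k$ above, it gives
\begin{equation}\label{eq:poincare}
\int_B|u-u_B|\dfrm\le C_P\,r\int_{\lambda B}g_u\dfrm\qquad\text{for all }u\in\liploc(X).
\end{equation}
A \emph{PI space} is a complete space with a doubling measure and a $(1,1)$-Poincar\'e inequality.
Such a space is proper, i.e.\ its closed balls are compact. In a proper space, convergence in
$L^1_{\loc}(X)$ is the same as convergence in $L^1(B)$ for every ball $B$.

Following Miranda \cite{M}, the \emph{perimeter} of a Borel set $E\subset X$ is
\[
P(E):=\inf\Big\{\liminf_{n\to\infty}\int_X g_{u_n}\dfrm\colon\
u_n\in\liploc(X),\ u_n\to\chi_E\text{ in }L^1_{\loc}(X)\Big\}.
\]
It vanishes on negligible sets, and it does not change if $E$ is modified in a negligible set.

\medskip
\emph{From now on $X$ is proper, $\frm$ is positive and finite on balls, and all subsets of $X$ are
Borel. The PI assumption is stated where it is needed.}

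\section{Main tools}\label{sec:tools}

The proof of Theorem \ref{thm:main} is built on the next two propositions.

\begin{proposition}\label{prop:subsets}
Let $F\subset E\subset X$ satisfy $P(E)=P(F)+P(E\setminus F)<\infty$. Then every $A\subset E$ of
finite perimeter satisfies
\[
P(A)=P(A\cap F)+P(A\setminus F).
\]
\end{proposition}

\begin{proposition}\label{prop:small}
Let $X$ be a PI space. For every ball $B$ and every $\eps>0$ there is $\delta>0$ such that all sets
$F\subset X$ with $\frm(F\cap 2B)\le\delta$ satisfy
\[
\frm(F\cap B)\le\eps P(F).
\]
\end{proposition}

First we recall three basic properties of the perimeter (see \cite{M}), with their proofs.

\begin{lemma}\label{lem:basic}
For sets $E,E_n,F,G\subset X$ we have
\begin{gather}
P(E)\le\liminf_{n\to\infty}P(E_n)\quad\text{if }\chi_{E_n}\to\chi_E\text{ in }L^1_{\loc}(X),
\label{eq:lsc}\\
P(F\cap G)+P(F\cup G)\le P(F)+P(G),\label{eq:submodular}\\
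P\Big(\bigcup_n E_n\Big)\le\sum_n P(E_n)\quad\text{for finite or countable unions}.
\label{eq:subadditive}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:lsc} we may assume that all $P(E_n)$ are finite. Fix $x_0\in X$ and choose
$u_n\in\liploc(X)$ with $\|u_n-\chi_{E_n}\|_{L^1(B(x_0,n))}\le 1/n$ and
$\int_X g_{u_n}\dfrm\le P(E_n)+1/n$. Then $u_n\to\chi_E$ in $L^1_{\loc}(X)$, which gives
\eqref{eq:lsc}.

For \eqref{eq:submodular} we may assume that the right-hand side is finite. The same choice gives
$u_n\to\chi_F$ and $v_n\to\chi_G$ with $\int_X g_{u_n}\dfrm\to P(F)$ and
$\int_X g_{v_n}\dfrm\to P(G)$. Since $\min\{u_n,v_n\}\to\chi_{F\cap G}$ and
$\max\{u_n,v_n\}\to\chi_{F\cup G}$ in $L^1_{\loc}(X)$, it suffices to integrate \eqref{eq:minmax}.

Finally, \eqref{eq:subadditive} follows from \eqref{eq:submodular} for finite unions, and then from
\eqref{eq:lsc} for countable ones.
\end{proof}

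\begin{proof}[Proof of Proposition \ref{prop:subsets}]
Apply \eqref{eq:submodular} to the pair $A$, $F$, and then to the pair $A\cup F$, $E\setminus F$,
whose intersection is $A\setminus F$ and whose union is $E$:
\begin{align*}
P(A\cap F)+P(A\cup F)&\le P(A)+P(F),\\
P(A\setminus F)+P(E)&\le P(A\cup F)+P(E\setminus F).
\end{align*}
All terms are finite. Adding the two lines and using $P(E)=P(F)+P(E\setminus F)$, we obtain
$P(A\cap F)+P(A\setminus F)\le P(A)$. The reverse inequality is \eqref{eq:subadditive}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Fix an integer $k$ with $2^k\ge 6\lambda$, and put $N:=C_d^k$. Choose $r>0$, no larger than the
radius of $B$, such that $C_PNr\le\eps/2$. Let $\{x_j\}$ be a maximal subset of $B$ with mutual
distances at least $r$. It is finite, and the balls $B_j:=B(x_j,r)$ cover $B$ and lie in $2B$.

No point $x$ lies in more than $N$ of the balls $\lambda B_j$. Indeed, $x\in\lambda B_j$ implies
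$\frac12B_j\subset B(x,2\lambda r)\subset 3\lambda B_j$, so each of the corresponding disjoint balls
$\frac12B_j$ carries at least the fraction $1/N$ of the measure of $B(x,2\lambda r)$.
Summing \eqref{eq:poincare} over $j$ therefore gives
\[
\sum_j\int_{B_j}|u-u_{B_j}|\dfrm\le\frac\eps2\int_X g_u\dfrm\qquad\text{for all }u\in\liploc(X).
\]
The left-hand side is continuous under $L^1_{\loc}$-convergence. Hence, for every $F\subset X$,
\[
\sum_j\int_{B_j}|\chi_F-(\chi_F)_{B_j}|\dfrm\le\frac\eps2 P(F).
\]
Put $\delta:=\frac12\min_j\frm(B_j)$. If $\frm(F\cap2B)\le\delta$, then $(\chi_F)_{B_j}\le1/2$ for
all $j$, so the $j$th integrand is at least $1/2$ on $F\cap B_j$. Thus
$\frm(F\cap B)\le\sum_j\frm(F\cap B_j)\le\eps P(F)$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:subsets} uses nothing but submodularity, so it also applies to
the relative perimeter $P(\,\cdot\,,D)$ in a set $D$. In that form it recovers
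\cite[Proposition 3.1]{L}. The other tool of that paper, \cite[Proposition 3.2]{L}, compares
perimeters in different open sets, and we need no substitute for it.
\end{remark}

\section{Decomposition theorem}\label{sec:decomposition}

\begin{definition}
Let $E\subset X$ have finite perimeter. A set $F\subset E$ is a \emph{separator} of $E$ if
$P(E)=P(F)+P(E\setminus F)$. The set $E$ is \emph{decomposable} if it has a separator $F$ with
$\frm(F)>0$ and $\frm(E\setminus F)>0$. Otherwise it is \emph{indecomposable}.
\end{definition}

Indecomposability is unaffected by modifications in negligible sets. Call a finite or countable
partition $\{E_i\}$ of $E$ \emph{additive} if $\sum_iP(E_i)=P(E)<\infty$. Then
\begin{equation}\label{eq:member}
\text{every member of an additive partition of $E$ is a separator of $E$,}
\end{equation}
because $P(E)\le P(E_i)+P(E\setminus E_i)\le\sum_jP(E_j)=P(E)$ by \eqref{eq:subadditive}.
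In particular, if $F$ is a separator of $E$ and $G$ is a separator of $F$, then the partition
$\{G,F\setminus G,E\setminus F\}$ is additive. Thus
\begin{equation}\label{eq:transitive}
\text{a separator of a separator of $E$ is a separator of $E$.}
\end{equation}

The following exhaustion lemma will be applied twice.

\begin{lemma}\label{lem:exhaustion}
Let $E\subset X$ have finite perimeter, and let $\mathcal C$ be any class of sets of positive
measure. Then $E$ has an additive partition consisting of sets $E_i\in\mathcal C$, $i\in I$, and a
remainder $R$ that has no separator in $\mathcal C$. Here $I$ and $R$ may be empty.
\end{lemma}

\begin{proof}
By Zorn's lemma, there is a maximal family $\{E_i\}_{i\in I}$ of pairwise disjoint separators of $E$
that belong to $\mathcal C$. Since $\frm$ is $\sigma$-finite, we can take $I$ to be $\N$ or a finite
initial segment of $\N$. Put
\[
R_0:=E,\qquad R_n:=R_{n-1}\setminus E_n,\qquad R:=E\setminus\bigcup_{i\in I}E_i.
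\]
Proposition \ref{prop:subsets} with $F=E_n$ and $A=R_{n-1}$ shows inductively that
$P(R_{n-1})=P(E_n)+P(R_n)<\infty$. Hence $P(E)=P(R_n)+\sum_{i\le n}P(E_i)$ for all $n\in I$.
If $I$ is finite, this says that the partition is additive. If $I=\N$, then
$\chi_{R_n}\to\chi_R$ in $L^1_{\loc}(X)$, so \eqref{eq:lsc} gives
$P(E)\ge P(R)+\sum_{i}P(E_i)$, and equality holds by \eqref{eq:subadditive}.

By \eqref{eq:member} and \eqref{eq:transitive}, a separator of $R$ is also a separator of $E$.
It is disjoint from all the $E_i$, so by maximality it cannot belong to $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.}
Apply Lemma \ref{lem:exhaustion} to $E$ and the class of indecomposable sets of positive measure.
We obtain sets $E_i$ and a remainder $R$ such that
\begin{equation}\label{eq:noatoms}
\text{every separator of $R$ with positive measure is decomposable.}
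\end{equation}
It suffices to show that $\frm(R)=0$, since then $R$ can be added to one of the $E_i$.

Fix a ball $B$ and $\eps>0$, and take $\delta$ from Proposition \ref{prop:small}. Apply
Lemma \ref{lem:exhaustion} again, now to $R$ and the class
\[
\mathcal S:=\{F\subset X\colon\ \frm(F)>0,\ \frm(F\cap 2B)\le\delta\}.
\]
This gives an additive partition of $R$ into sets $F_k\in\mathcal S$ and a remainder $R'$ with no
separator in $\mathcal S$. By \eqref{eq:member}, $R'$ is a separator of $R$.

We claim that $\frm(R')=0$. By \eqref{eq:transitive} and \eqref{eq:noatoms}, any separator $G$ of
$R'$ with positive measure splits into two separators of $R'$ with positive measure. One of the two
has at most half of the measure of $G$ in $2B$. If $\frm(R')>0$, we can start from $G=R'$ and repeat
this step until we reach a separator of $R'$ in $\mathcal S$, which is impossible.

Proposition \ref{prop:small} now yields
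\[
\frm(R\cap B)=\sum_k\frm(F_k\cap B)\le\eps\sum_kP(F_k)\le\eps P(R).
\]
As $P(R)<\infty$ and both $\eps$ and $B$ were arbitrary, $\frm(R)=0$.

\smallskip
\emph{Maximality.}
Let $\{E_i\}_{i\in I}$ be any additive partition of $E$, and let $F\subset E$ be indecomposable.
We may assume that $\frm(F)>0$. Choose $i$ with $\frm(F\cap E_i)>0$. By \eqref{eq:member} and
Proposition \ref{prop:subsets},
\[
P(F)=P(F\cap E_i)+P(F\setminus E_i),
\]
so the indecomposability of $F$ forces $\frm(F\setminus E_i)=0$. The index $i$ is unique because the
sets $E_i$ are disjoint.

\smallskip
\emph{Uniqueness.}
Let $\{E_i\}$ and $\{E'_j\}$ be two partitions as in the theorem. By the previous step, up to
negligible sets each $E_i$ lies in some $E_j'$, which in turn lies in some $E_l$. Since
$\frm(E_i)>0$, we must have $l=i$, and so $\frm(E_i\Delta E'_j)=0$. By symmetry, the two partitions
have the same members up to negligible sets.
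\end{proof}

\begin{remark}
Doubling and the Poincar\'e inequality entered only through Proposition \ref{prop:small}. Thus
uniqueness and maximality hold under the standing assumptions of Section \ref{sec:notation}, and
existence holds as soon as the conclusion of Proposition \ref{prop:small} is also available. Some
further hypothesis is needed for existence, by \cite[Example 2.16]{BPR}.
\end{remark}

\end{document}
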